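\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[Hartogs extension and Bergman theory]{Hartogs Extension and Real Variable Estimates in Bergman Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an $L^2$ Hartogs extension theorem in which the codimension three hypothesis of Chen and Xiong is replaced by a Liouville property and a density condition. It applies to sets in a slab and to sets of uniform volume growth $o(R^{2n-2})$, an order which is optimal, and it leads to a complete answer for convex sets. For planar domains with Hardy constant $h$, we show that the Bergman projection is $L^p$ bounded when $|1/p-1/2|<h/2$. We also find the optimal rate of continuity of the Bergman kernel with respect to logarithmic capacity. Finally, the largest ratio of the infimum of the Bergman kernel to the first Dirichlet eigenvalue among $N$-connected domains is shown to have order $\log(N+1)$. This answers a question of Chen and Xiong in the negative.

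\smallskip
\noindent Keywords: Hartogs extension, Bergman kernel, Hardy inequality, capacity, first eigenvalue

\smallskip
\noindent 2020 Mathematics Subject Classification: 32A25, 32D15, 35P15, 30C85.
\end{abstract}

\section{Introduction}

On compactly supported functions, $\db$ and the gradient have the same $L^2$ norm up to a factor of $2$. Inequalities for the Dirichlet integral therefore carry information about the Bergman space $A^2(\Omega)$ and the Bergman kernel $K_\Omega$. Chen and Xiong \cite{CX} developed this point of view in several directions. Here we strengthen their results, in most cases to the optimal order.

We begin with Hartogs extension. For a nonempty closed set $E\subset\C^n$, $n\ge2$, write $d_E=d(\cdot,E)$ and $E_r=\{d_E\le r\}$. Call a domain $\Omega$ \emph{admissible} if $\Omega\setminus E$ is connected and $E_r\subset\Omega$ for some $r>0$. Say that $E$ has the \emph{$L^2$ Hartogs property} if, for every admissible $\Omega$, each element of $A^2(\Omega\setminus E)$ extends to an element of $A^2(\Omega)$. Theorem 1.1 of \cite{CX} (see also \cite{Chen22}) establishes this property when $E$ stays within bounded distance of an affine subspace of real codimension at least $3$. Our main result needs no subspace.

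\begin{theorem}\label{th:main}
Let $\Omega\supset E_r$ be admissible for $E$, and assume that
\begin{enumerate}
\item[$(\mathrm L)$] for some $s>0$, some component $U$ of $\C^n\setminus E_s$ has $A^2(U)=\{0\}$.
\end{enumerate}
Then every $f\in A^2(\Omega\setminus E)$ has a holomorphic extension $F$ to $\Omega$. Assume in addition that
\begin{enumerate}
\item[$(\mathrm D)$] there are $\ell,\theta>0$ such that $|Q\setminus E|\ge\theta|Q|$ for all cubes $Q$ of side $\ell$.
\end{enumerate}
Then $F\in A^2(\Omega)$, and
\begin{equation}\label{eq:main}
\|F\|_{L^2(E)}\le \theta^{-1/2}\left(1+2\ell/r\right)\|f\|_{L^2(E_r\setminus E)}.
\end{equation}
\end{theorem}

The closest predecessor of the first assertion is Chen \cite[Corollary 1.2]{Chen17a}. There $\C^n\setminus E_r$ must contain a holomorphic cylinder, which implies (L), and $f$ must satisfy an integrability condition beyond $L^2$. For unbounded Hartogs phenomena without integrability, see \cite{BDP}.

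Condition (L) is necessary apart from the thickening by $s$. Indeed, if $\C^n\setminus E$ is connected, then $\Omega=\C^n$ is admissible, so the $L^2$ Hartogs property forces $A^2(\C^n\setminus E)=\{0\}$. The next theorem gives two geometric criteria.

\begin{theorem}\label{th:geom}
There is $\varepsilon_n>0$ such that $E$ has the $L^2$ Hartogs property in each of the following cases:
\begin{enumerate}
\item[$(1)$] $E$ lies between two parallel real hyperplanes;
\item[$(2)$] $\sup_{x}|E_1\cap B(x,R)|\le\varepsilon_nR^{2n-2}$ for all large $R$.
\end{enumerate}
The assertion in case $(2)$ becomes false if $\varepsilon_n$ is replaced by a sufficiently large constant.
\end{theorem}

Case (1) lowers the codimension in \cite{CX} from $3$ to $1$. The sets in \cite{CX} also satisfy (2), with growth $O(R^{2n-3})$, but (2) puts no restriction on the shape of $E$. It may be seen as a large-scale counterpart of Shiffman's theorem \cite{Shiffman} that closed sets of zero $(2n-2)$-dimensional measure are removable. For convex sets, case (1) is essentially the only possibility.

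\begin{theorem}\label{th:convex}
A closed convex set $E\subsetneq\C^n$ has the $L^2$ Hartogs property if and only if it lies between two parallel real hyperplanes or contains a complex line.
\end{theorem}

In particular, $\{\operatorname{Im}z_n\ge|z_1|^2+\dots+|z_{n-1}|^2\}$ satisfies (L) but lacks the property. So (D) cannot be omitted from Theorem \ref{th:main}.

We turn to a domain $\Omega\subsetneq\C$, with boundary distance $\delta$. Its Hardy constant $h(\Omega)$ is the largest $h$ such that
\begin{equation}\label{eq:Hardy}
h\|\phi/\delta\|\le\|\nabla\phi\|,\qquad\phi\in C_0^\infty(\Omega).
\end{equation}
Throughout, $\|\cdot\|$ is the $L^2$ norm, and a subscript $X$ restricts it to a set $X$. Let $\beta(\Omega)$ be the supremum of those $p$ for which $K_\Omega(\cdot,w)\in L^p(\Omega)$ for all $w$. It is shown in \cite[Theorem 1.2]{CX} that $\beta(\Omega)\ge6/(3-h(\Omega))$. We enlarge the exponent and obtain it for the whole Bergman projection.

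\begin{theorem}\label{th:Lp}
If $h=h(\Omega)>0$, then the Bergman projection is bounded on $L^p(\Omega)$ whenever $1<p<\infty$ and $|1/p-1/2|<h/2$. In particular, $\beta(\Omega)\ge 2/(1-h)$, read as $\infty$ if $h\ge1$.
\end{theorem}

For $h=1/2$ this gives $\beta(\Omega)\ge4$ in place of $12/5$. For simply connected domains, the projection was studied by Hedenmalm \cite{Hed}, and $\beta(\Omega)\ge4$ is now known by the solution of Brennan's conjecture \cite{OpenAI,BIPS}. Theorem \ref{th:Lp} allows arbitrary connectivity. We do not know whether its range is optimal.

Next let $\mathcal C_l$ denote logarithmic capacity, defined for closed sets as the supremum over compact subsets. In \cite[Theorems 1.3 and 1.4]{CX}, the kernel $K_{\Omega\setminus E}$ is shown to approach $K_\Omega$ as $\mathcal C_l(E)\to0$ for bounded $\Omega$. Under a H\"older hyperconvexity assumption, the rate obtained there is $|\log\mathcal C_l(E)|^{-\alpha}$ for each $\alpha<1/3$. The true exponent is $1$, and no assumption on $\Omega$ is needed.

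\begin{theorem}\label{th:cap}
Let $\Omega\subset\C$ be any domain and $E$ a closed set with $\mathcal C_l(E)<r_0$. If the discs $\Delta(z,r_0)$ and $\Delta(w,r_0)$ lie in $\Omega\setminus E$, then
\[
|K_{\Omega\setminus E}(z,w)-K_\Omega(z,w)|\le\frac{8}{\pi r_0^2}\left[\log\frac{r_0}{\mathcal C_l(E)}\right]^{-1}.
\]
The exponent $-1$ cannot be improved.
\end{theorem}

Finally, put $\kappa(\Omega)=\inf_{z\in\Omega} K_\Omega(z)$, where $K_\Omega(z)=K_\Omega(z,z)$, and let $\lambda_1(\Omega)$ be the bottom of the Dirichlet spectrum. Chen and Xiong proved that $\kappa\ge c_0\lambda_1$ in the plane, and asked whether $\kappa\le C_0\lambda_1$. Call $\Omega$ \emph{$N$-connected} if its complement in the Riemann sphere has at most $N$ components. For such domains, Croke's inradius estimate \cite{Croke} yields $\kappa\le CN\lambda_1$. We determine the correct dependence on $N$.

\begin{theorem}\label{th:kappa}
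There are numerical constants $c,C>0$ such that every $N$-connected domain $\Omega\subsetneq\C$ satisfies
\[
\frac{\lambda_1(\Omega)}{\pi j_0^2}\le\kappa(\Omega)\le C\log(N+1)\,\lambda_1(\Omega),
\]
and for each $N\ge1$ some bounded $N$-connected domain has $\kappa\ge c\log(N+1)\lambda_1$. Here $j_0$ is the first positive zero of the Bessel function $J_0$.
\end{theorem}

The left inequality holds for all domains and is an equality for discs. It is simply a combination of theorems of Hersch and B{\l}ocki; the new content is the logarithm.

\begin{corollary}\label{cor:neg}
$(1)$ There is a planar domain with $\lambda_1=0$ and $\kappa>0$.

$(2)$ The open unit square $Q$ contains compact sets $X_m$ with $Q\setminus X_m$ connected, $\mathcal C_l(X_m)\to0$ and $\kappa(Q\setminus X_m)\to\infty$.
\end{corollary}

Part (2) gives a negative answer to the planar question at the end of \cite[\S5]{CX}.

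\section{Sobolev inequality and a Liouville theorem}

\subsection{The $\db$-equation on $\C^n$}
Rather than look for an $L^2$ solution, we look for one with finite Dirichlet integral. This requires no decay of the data.

\begin{proposition}\label{pr:dbar}
Let $n\ge2$ and let $v$ be a $\db$-closed $(0,1)$-form with coefficients in $L^2(\C^n)$. Then $\db u=v$ has a solution $u\in L^{2n/(n-1)}(\C^n)$ with $\|\nabla u\|=2\|v\|$.
\end{proposition}

\begin{proof}
By Sobolev's inequality, the completion $\mathcal D$ of $C_0^\infty(\C^n)$ in the norm $\|\nabla\phi\|$ is a subspace of $L^{2n/(n-1)}$. Integration by parts gives $\|\nabla\phi\|=2\|\db\phi\|$ on $\mathcal D$, so $\db\mathcal D$ is closed in $L^2$. Let $\db u$ be the orthogonal projection of $v$ onto it, and write $v-\db u=\sum w_jd\bar z_j$. Then $\sum_k\partial_kw_k=0$ and $\db_kw_j=\db_jw_k$. Hence
\[
\tfrac14\Delta w_j=\sum_k\partial_k\db_kw_j=\db_j\sum_k\partial_kw_k=0.
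\]
A harmonic function in $L^2(\C^n)$ vanishes, so $\db u=v$.
\end{proof}

\subsection{Sets of small volume growth}
Write $B_R=B(0,R)$, and let $\mathbb T$ and $\overline{\mathbb D}$ be the unit circle and the closed unit disc. The proof below combines Hartogs' analytic discs with a majority argument, of the kind used in linearity testing by Blum, Luby and Rubinfeld \cite{BLR}.

\begin{proposition}\label{pr:Liouville}
There is $\varepsilon_n>0$ such that, if $|E_1\cap B_R|\le\varepsilon_nR^{2n-2}$ for all large $R$, then $(\mathrm L)$ holds with $s=1/2$.
\end{proposition}

\begin{proof}
Let the hypothesis hold for $R\ge R_0\ge1$, and put $V=\C^n\setminus E_{1/2}$. Suppose that each of the countably many components of $V$ has a nontrivial Bergman space. Then there is $g\in A^2(V)$ whose zero set in $V$ has measure zero. Set $g=0$ outside $V$. Whenever $z+\mathbb T\xi\subset V$, define
\[
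M(z,\xi)=\frac1{2\pi}\int_0^{2\pi}g(z+e^{it}\xi)\,dt .
\]

\emph{Step 1.} Call $(\xi,\xi')$ \emph{good for $z$} if $V$ contains the five sets
\begin{equation}\label{eq:five}
z+\mathbb T\xi,\quad z+\mathbb T\xi',\quad z+\mathbb T\xi+\mathbb T\xi',\quad z+\xi+\overline{\mathbb D}\xi',\quad z+\xi'+\overline{\mathbb D}\xi .
\end{equation}
We claim that $M(z,\xi)=M(z,\xi')$ for a good pair. The function
\[
\tau\mapsto g(z+\tau\xi)-M(z+\tau\xi,\xi')
\]
is holomorphic near $\mathbb T$. It vanishes near $\tau=1$ by the mean value property, because there the disc $z+\tau\xi+\overline{\mathbb D}\xi'$ lies in $V$. So it vanishes on $\mathbb T$, and $M(z,\xi)$ equals the mean of $g$ over the torus in \eqref{eq:five}. By symmetry, so does $M(z,\xi')$.

\emph{Step 2.} Let $R\ge R_0$ and $z\in B_R$. Choose $\xi\in B_R$ and $\xi'\in B_{2R}$ independently and uniformly at random. Each set in \eqref{eq:five} has the form $\{z+a\xi+b\xi':(a,b)\in\Sigma\}$, where $\Sigma$ is one of
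\[
\mathbb T\times\{0\},\quad\{0\}\times\mathbb T,\quad\mathbb T\times\mathbb T,\quad\{1\}\times\overline{\mathbb D},\quad\overline{\mathbb D}\times\{1\}.
\]
Each $\Sigma$ contains a $1/(6R)$-net with at most $CR^2$ points. If the corresponding set meets $E_{1/2}$, then $z+a\xi+b\xi'\in E_1\cap B_{4R}$ for some $(a,b)$ in the net. Since $|a|=1$ or $|b|=1$, this random point has density at most $1/|B_R|$. Thus $(\xi,\xi')$ fails to be good with probability at most
\[
5CR^2\,\frac{|E_1\cap B_{4R}|}{|B_R|}\le C_n\varepsilon_n .
\]
If $z$ and $\xi$ are both uniform in $B_R$ and independent, the same count shows that $z+\overline{\mathbb D}\xi$ meets $E_{1/2}$ with probability at most $C_n\varepsilon_n$. We fix $\varepsilon_n$ so that $C_n\varepsilon_n\le1/4$.

\emph{Step 3.} Fix $z\in B_{R_0}$. For $k\ge0$ let $\xi_k$ be independent and uniform in $B_{R_k}$, where $R_k=2^kR_0$. By Steps 1 and 2, $M(z,\xi_k)$ and $M(z,\xi_{k+1})$ are defined and equal with probability at least $3/4$. Freezing a suitable value of $\xi_{k+1}$, we find a number $m_k$ such that $M(z,\xi_k)=m_k$ with probability at least $3/4$. Three events of probability at least $3/4$ have a common point, so $m_k=m_{k+1}$. On the other hand, the rotation invariance of $\xi_k$ gives
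\[
\tfrac34|m_k|\le\frac1{|B_{R_k}|}\int_{B(z,R_k)}|g|\le\frac{\|g\|}{|B_{R_k}|^{1/2}}\longrightarrow0 .
\]
Hence $m_0=0$.

Now let $z$ be uniform in $B_{R_0}$ as well. With probability at least $1/2$ we have both $M(z,\xi_0)=0$ and $z+\overline{\mathbb D}\xi_0\subset V$. In that event $z\in V$ and $g(z)=0$. This contradicts the choice of $g$.
\end{proof}

\section{Proofs of Theorems \ref{th:main}, \ref{th:geom} and \ref{th:convex}}

As in \cite{CX}, we follow the cut-off scheme of Ehrenpreis \cite{Ehr}. The difference is that the Liouville property is applied to the derivatives of the solution, and its square integrability is recovered only afterwards.

\begin{proof}[Proof of Theorem \ref{th:main}]
Every component of $\C^n\setminus E$ has a boundary point in $E$, and so meets the connected set $\Omega\setminus E$. Thus $\C^n\setminus E$ is connected.

Put $\chi=\min\{1,(2d_E/r-1)_+\}$. Define
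\[
v=f\db\chi,\qquad q=(1-\chi)f\qquad\text{on }E_r\setminus E,
\]
and let both be zero elsewhere. The form $v$ equals $\db(\chi f)$ on $\Omega$ and vanishes off $E_r$, so it is $\db$-closed on $\C^n$. Since $|\db\chi|\le1/r$, Proposition \ref{pr:dbar} gives $u\in L^{2n/(n-1)}$ with
\begin{equation}\label{eq:grad}
\db u=v,\qquad\|\nabla u\|\le(2/r)\|f\|_{E_r\setminus E}.
\end{equation}
Then $F=\chi f-u$ is holomorphic on $\Omega$, and $G=u+q$ is holomorphic on $\C^n\setminus E$. Moreover $f=F+G$ on $\Omega\setminus E$.

We show that $G=0$. Let $\rho\in C_0^\infty(B_s)$ be radial with integral $1$. By the mean value property, $G=\rho*u+\rho*q$ outside $E_s$. There we have
\[
\partial_jG=\rho*\partial_ju+(\partial_j\rho)*q\in L^2 .
\]
By (L), all $\partial_jG$ vanish on $U$, so $G$ is constant on $U$. Since $1\notin A^2(U)$, the volume of $U$ is infinite. As $G\in L^{2n/(n-1)}+L^2$, the constant must be zero. The identity theorem gives $G=0$ on $\C^n\setminus E$, and so $F$ extends $f$.

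Now assume (D). Let $Q$ be a cube of side $\ell$ and $m$ the mean of $u$ over $Q$. Poincar\'e's inequality gives $\|u-m\|_Q\le(\ell/\pi)\|\nabla u\|_Q$, while (D) gives
\[
\|m\|_Q\le\theta^{-1/2}\|m\|_{Q\setminus E}\le\theta^{-1/2}\big(\|u\|_{Q\setminus E}+\|u-m\|_Q\big).
\]
Hence $\|u\|_Q\le\theta^{-1/2}(\|u\|_{Q\setminus E}+\ell\|\nabla u\|_Q)$. Summing over a tiling of $\C^n$, we get
\[
\|u\|\le\theta^{-1/2}\big(\|u\|_{\C^n\setminus E}+\ell\|\nabla u\|\big).
\]
Since $u=-q$ off $E$ and $u=-F$ on $E$, this and \eqref{eq:grad} yield \eqref{eq:main}.
\end{proof}

We shall use the fact that a domain containing a cylinder, that is, a product of a complex line and a ball in $\C^{n-1}$, has trivial Bergman space. This follows from Fubini's theorem, $A^2(\C)=\{0\}$ and the identity theorem.

\begin{proof}[Proof of Theorem \ref{th:geom}]
In both cases $E$ fills at most half of every sufficiently large cube, so (D) holds. In case (1), $\C^n\setminus E_1$ contains a half-space and hence a cylinder, which gives (L). In case (2), Proposition \ref{pr:Liouville} gives (L).

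For the last assertion take $E=\bigcup_j\{|z_j|\le1\}$. Then $|E_1\cap B(x,R)|\le C_nR^{2n-2}$ for all $x$ and $R$. The domain $\Omega=\C^n$ is admissible, and $(z_1\cdots z_n)^{-2}\in A^2(\Omega\setminus E)$ does not extend.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:convex}]
If $E$ contains a complex line, then $d_E$ is invariant under translations in that direction. So $\{0<d_E<r\}$ contains a cylinder, and $A^2(\Omega\setminus E)=\{0\}$ for every admissible $\Omega$. Together with Theorem \ref{th:geom}, this proves sufficiency.

Suppose now that $E$ lies in no slab and contains no complex line. Put $\Omega=\{d_E<2\}$. We make three observations.

First, $\Omega$ is admissible. The set $\C^n\setminus E$ is a union of open half-spaces, and any two of them meet because $E$ lies in no slab. So it is connected. If $\Pi$ is the nearest point projection onto $E$, then
\[
z\mapsto\Pi(z)+\frac{2(z-\Pi(z))}{1+d_E(z)}
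\]
maps it continuously onto $\Omega\setminus E$.

Second, $E$ contains arbitrarily large balls. By Steinhagen's theorem \cite{Stein}, the width of a compact convex set in $\C^n$ is at most $C_n$ times its inradius. If the inradius of $E$ were finite, the sets $E\cap\overline B_R$ would lie in slabs of bounded width. A limit of these slabs would contain $E$.

Third, there is a zero-free $g\in A^2(\Omega)$. Consider the complex linear functionals whose real parts are bounded below on $E$. Their common kernel is trivial, since $E$ is an intersection of half-spaces and contains no complex line. So in suitable affine coordinates $\Omega\subset\{\operatorname{Re}z_j>0,\ 1\le j\le n\}$, and we may take $g=\prod(1+z_j)^{-2}$.

Assume that $E$ has the $L^2$ Hartogs property. The restriction $A^2(\Omega)\to A^2(\Omega\setminus E)$ is then bijective. By the open mapping theorem there is $\gamma\in(0,1)$ with
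\begin{equation}\label{eq:gamma}
\int_E|F|^2\le\gamma\int_\Omega|F|^2,\qquad F\in A^2(\Omega).
\end{equation}
Take a ball of radius $R$ in $E$ and move its centre to $0$. Convexity gives $t\Omega\subset E$ for $t=R/(R+2)$. Applying \eqref{eq:gamma} to $F(z)=g(t^kz)$, we obtain $\int_{t^{k+1}\Omega}|g|^2\le\gamma\int_{t^k\Omega}|g|^2$. Therefore
\[
t^{2nk}|B_R|\,|g(0)|^2\le\int_{t^k\Omega}|g|^2\le\gamma^k\int_\Omega|g|^2,\qquad k\ge0 .
\]
This forces $t^{2n}\le\gamma$, which is false for large $R$.
\end{proof}

\begin{question}
Suppose that $\C^n\setminus E$ is connected and $(\mathrm D)$ holds. Does $A^2(\C^n\setminus E)=\{0\}$ already imply the $L^2$ Hartogs property?
\end{question}

\section{Hardy inequality and $L^p$ estimates for the Bergman projection}

Let $\Omega\subsetneq\C$ be an open set which is bounded or has positive Hardy constant. Let $\mathcal D(\Omega)$ be the completion of $C_0^\infty(\Omega)$ in the norm $\|\nabla\phi\|$. Its elements, extended by zero, belong to $W^{1,2}_{\rm loc}(\C)$, and \eqref{eq:Hardy} holds for them.

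Write $\partial=\partial/\partial\zeta$. We have $\|\partial\psi\|=\|\nabla\psi\|/2$ on $\mathcal D(\Omega)$, and Weyl's lemma shows that $\partial\mathcal D(\Omega)=A^2(\Omega)^\perp$. So the Bergman projection has the classical representation
\begin{equation}\label{eq:P}
Pf=f-\partial\psi_f,\qquad\psi_f\in\mathcal D(\Omega),\qquad\|\nabla\psi_f\|\le2\|f\|.
\end{equation}
Suppose that $\psi\in\mathcal D(\Omega)$ is harmonic in $\Omega\cap V$ for an open set $V$, and that $W$ is a real Lipschitz function with compact support in $V$. Testing $\Delta\psi=0$ against $W^2\bar\psi$ gives
\begin{equation}\label{eq:Cacc}
\|\nabla(W\psi)\|=\|\psi\nabla W\|.
\end{equation}

The use of powers of $\delta$ in the next proof follows Davies \cite{Davies}, who obtained boundary decay of eigenfunctions in this way.

\begin{proposition}\label{pr:RH}
Let $0<a<\min\{h,1\}$, where $h=h(\Omega)$, and put $p=2/(1-a)$. There are $\Lambda>4$ and $C$, depending only on $a$ and $h$, such that
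\[
\left(\frac1{|B|}\int_B|\nabla\psi|^p\right)^{1/p}\le C\left(\frac1{|\Lambda B|}\int_{\Lambda B}|\nabla\psi|^2\right)^{1/2}
\]
for every disc $B\subset\C$ and every $\psi\in\mathcal D(\Omega)$ which is harmonic in $\Omega\cap\Lambda B$.
\end{proposition}

\begin{proof}
By scaling, let $B$ be the unit disc, and put $J=\|\nabla\psi\|_{\Lambda B}$. If $2B\subset\Omega$, the mean value inequality suffices. Otherwise $\delta(\zeta)\le|\zeta|+2$, where we set $\delta=0$ outside $\Omega$.

Let $\eta=\min\{1,\log^+(\Lambda/|\zeta|)/\log(\Lambda/4)\}$, so that $\|\nabla\eta\|^2=2\pi/\log(\Lambda/4)$. Let $m$ be the mean of $\psi$ over $4B$. By \eqref{eq:Hardy} and Poincar\'e's inequality on $\Lambda B$,
\begin{align*}
\frac h6\|\psi\|_{4B}\le\|\nabla(\eta\psi)\|&\le J+\|(\psi-m)\nabla\eta\|+|m|\,\|\nabla\eta\|\\
&\le C_\Lambda J+\frac{\|\psi\|_{4B}}{\sqrt{8\log(\Lambda/4)}} .
\end{align*}
For $\Lambda$ large in terms of $h$, this gives $\|\psi\|_{4B}\le CJ$. Applying \eqref{eq:Hardy} and \eqref{eq:Cacc} with a cut-off between $3B$ and $4B$, we deduce $\|\psi/\delta\|_{\Omega\cap3B}\le CJ$.

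Now take $W=\eta_1(\delta+\varepsilon)^{-a}$, where $0\le\eta_1\in C_0^\infty(3B)$ equals $1$ on $2B$. Since $a<1$ and $\delta\le5$ on $3B$, we have $|\nabla W|\le aW/\delta+C/\delta$ on $\Omega\cap3B$. So \eqref{eq:Cacc} and \eqref{eq:Hardy} yield
\[
\|\nabla(W\psi)\|\le a\|W\psi/\delta\|+CJ\le(a/h)\|\nabla(W\psi)\|+CJ .
\]
It follows that $\|W\nabla\psi\|\le2\|\nabla(W\psi)\|\le CJ$. Letting $\varepsilon\to0$, we get
\begin{equation}\label{eq:weight}
\int_{\Omega\cap2B}|\nabla\psi|^2\delta^{-2a}\le CJ^2 .
\end{equation}
For $\zeta\in\Omega\cap B$, the disc $\Delta(\zeta,\delta(\zeta)/3)$ lies in $\Omega\cap2B$. The mean value inequality and \eqref{eq:weight} give $|\nabla\psi(\zeta)|\le CJ\delta(\zeta)^{a-1}$. Since $(1-a)(p-2)=2a$, we conclude that
\[
\int_B|\nabla\psi|^p\le CJ^{p-2}\int_{\Omega\cap B}|\nabla\psi|^2\delta^{-2a}\le CJ^p.\qedhere
\]
\end{proof}

We need the following theorem of Shen \cite[Theorem 3.1]{Shen}. It was applied in a similar way to the Hodge projection by Auscher and Coulhon \cite{AC}.

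\begin{theorem}\label{th:Shen}
Let $T$ be a bounded sublinear operator on $L^2(\mathbb R^2)$, and let $p>2$ and $1<\Lambda<\Lambda'$. Suppose that
\[
\left(\frac1{|B|}\int_B|Tf|^p\right)^{1/p}\le C\left(\frac1{|\Lambda B|}\int_{\Lambda B}|Tf|^2\right)^{1/2}
\]
for every disc $B$ and every $f\in L^2$ vanishing on $\Lambda'B$. Then $T$ is bounded on $L^q$ for $2<q<p$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:Lp}]
For $f\in L^2(\C)$ put $Tf=|\nabla\psi|$, where $\psi$ corresponds to $f|_\Omega$ in \eqref{eq:P}. If $f=0$ on $2\Lambda B$, then $\partial\psi=-Pf$ is holomorphic in $\Omega\cap2\Lambda B$, so $\psi$ is harmonic there. By Proposition \ref{pr:RH} and Theorem \ref{th:Shen}, $T$ is bounded on $L^q$ for $2<q<2/(1-a)$. By \eqref{eq:P}, so is $P$. Let $a\uparrow\min\{h,1\}$, and use the self-adjointness of $P$ for exponents below $2$.

Finally, $K_\Omega(\cdot,w)$ is the projection of the normalized characteristic function of a small disc centred at $w$. This gives the bound for $\beta(\Omega)$.
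\end{proof}

\section{Proof of Theorem \ref{th:cap}}

Restriction from $A^2(\Omega)$ to $A^2(\Omega\setminus E)$ is a contraction, so $K_{\Omega\setminus E}-K_\Omega$ is a positive semidefinite kernel. By the Cauchy--Schwarz inequality, we may therefore assume $z=w=0$. Bergman kernels converge along increasing unions of open sets. Intersecting with large discs, we may thus assume that $\Omega$ is a bounded open set and $E$ is compact.

Put $r=r_0/2$ and $D=\Delta(0,r)$, and let $e=\mathbf 1_D/(\pi r^2)$. For a bounded open set $V\supset D$, the projection of $e$ is $K_V(\cdot,0)$. So \eqref{eq:P} gives
\begin{equation}\label{eq:min}
K_V(0)=\min_{\phi\in\mathcal D(V)}\|e-\partial\phi\|_V^2 .
\end{equation}
Let $\psi$ be the minimizer for $V=\Omega$. It is harmonic in $\Omega\setminus\overline D$.

Define $\psi_0=\zeta/(\pi r^2)$ on $D$ and $\psi_0=1/(\pi\bar\zeta)$ elsewhere. This function is Lipschitz, $\partial\psi_0=e$, and $|\psi_0|\le1/(\pi r)$. Since $\partial(\psi_0-\psi)=K_\Omega(\cdot,0)$, the function $\psi_0-\psi$ is harmonic in $\Omega$. It has the Sobolev boundary values of $\psi_0$, so the weak maximum principle gives
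\[
|\psi|\le 2/(\pi r).
\]

Let $\chi$ be a real locally Lipschitz function equal to $1$ near $E$ and to $0$ near $\overline D$. Then $(1-\chi)\psi\in\mathcal D(\Omega\setminus E)$, and $\partial(\chi\psi)$ is orthogonal to $e-\partial\psi\in A^2(\Omega)$. By \eqref{eq:min} and \eqref{eq:Cacc},
\begin{equation}\label{eq:diff}
K_{\Omega\setminus E}(0)-K_\Omega(0)\le\|\partial(\chi\psi)\|^2=\tfrac14\|\psi\nabla\chi\|^2\le\frac{\|\nabla\chi\|^2}{\pi^2r^2}.
\end{equation}

To choose $\chi$, take a smoothly bounded compact neighbourhood $E'\subset\{|\zeta|\ge\sqrt3\,r\}$ of $E$ with $\mathcal C_l(E')<r_0$. For $\zeta,\omega\in E'$, the Green function of the exterior of $\overline D$ satisfies
\[
\log\frac{r|\zeta-\omega|}{|\zeta\bar\omega-r^2|}\le\log\frac{|\zeta-\omega|}{r_0}.
\]
The Green equilibrium energy $I<0$ of $E'$ therefore satisfies $I\le\log(\mathcal C_l(E')/r_0)$. The equilibrium potential divided by $I$ equals $1$ on $E'$ and $0$ on $\overline D$, and its Dirichlet integral is $2\pi/|I|$. Call it $\chi_0$, and use $\chi=(\chi_0-\varepsilon)_+/(1-\varepsilon)$ in \eqref{eq:diff}. Letting $\varepsilon\to0$ and $E'\downarrow E$ proves the estimate.

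For optimality, let $\Omega=\mathbb D$ and $E=\overline{\Delta(0,\varepsilon)}$. Comparing the orthogonal bases of monomials, we find
\[
K_{\Omega\setminus E}(z)-K_\Omega(z)\ge\frac1{2\pi|z|^2\log(1/\varepsilon)}.\eqno\square
\]

\section{Minimum of the Bergman kernel}

\subsection{The two inequalities}
Let $\Omega$ be smoothly bounded, with negative Green function $g_\Omega$, and put $\log c_\Omega(z)=\lim_{\zeta\to z}(g_\Omega(\zeta,z)-\log|\zeta-z|)$. Hersch \cite{Hersch} (see also \cite{BF}) proved that $\lambda_1(\Omega)\le j_0^2c_\Omega(z)^2$, and B{\l}ocki \cite{Blocki} proved that $c_\Omega(z)^2\le\pi K_\Omega(z)$. These give the left inequality of Theorem \ref{th:kappa}. It passes to arbitrary domains by exhaustion.

For the right inequality we use a cut-off bound, as in B{\l}ocki--Zwonek \cite{BZ}. Let $\eta$ be real and Lipschitz, with compact support in $\Omega$ and equal to $1$ near $z$. The Cauchy--Pompeiu formula for $\eta f$, $f\in A^2(\Omega)$, and the Cauchy--Schwarz inequality give
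\begin{equation}\label{eq:CP}
K_\Omega(z)\le\frac1{4\pi^2}\int\frac{|\nabla\eta(\zeta)|^2}{|\zeta-z|^2}.
\end{equation}
We shall average this over a large set of points $z$.

\begin{proof}[Proof of the right inequality in Theorem \ref{th:kappa}]
Both $\kappa$ and $\lambda_1$ scale like an inverse area. So it suffices to show that $\lambda_1(\Omega)<1$ implies $\kappa(\Omega)\le C\log(N+1)$.

We first localize, by the averaging method of Lieb \cite{Lieb}. Choose real $\phi_0\in C_0^\infty(\Omega)$ and $\phi_1\in C_0^\infty(\Delta(0,3))$ with $\|\nabla\phi_i\|<\|\phi_i\|$; this is possible since $j_0<3$. Integrate $\|\nabla(\phi_0\,\phi_1(\cdot-a))\|^2$ over $a\in\C$. The cross term vanishes. Hence, for some $a$, the function $\phi=|\phi_0\,\phi_1(\cdot-a)|$ satisfies $\|\nabla\phi\|^2<2\|\phi\|^2$.

For $t>0$, put $S_t=\{\phi>t\}$ and $\eta_t=\min\{1,(2\phi/t-1)_+\}$, and let $l_t$ be the length of $\{\phi=t\}$. The coarea formula and Fubini's theorem give
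\[
\int_0^\infty t\big(l_t+\|\nabla\eta_t\|^2\big)dt=\int\phi|\nabla\phi|+4\log2\,\|\nabla\phi\|^2<7\|\phi\|^2=14\int_0^\infty t|S_t|\,dt .
\]
By Sard's theorem, there is a regular value $t$ with $l_t+\|\nabla\eta_t\|^2<14|S_t|$.

Let $S$ be the union of $S_t$ and those bounded components of $\C\setminus S_t$ which lie in $\Omega$. Put $\eta=1$ on $S$ and $\eta=\eta_t$ elsewhere, and let $A=|S|$. Then $S$ is a smoothly bounded open set, $\eta$ is Lipschitz with compact support in $\Omega\cap\Delta(a,3)$, and
\[
\operatorname{length}(\partial S)\le14A,\qquad\|\nabla\eta\|^2\le14A .
\]
The isoperimetric inequality gives $A\ge\pi/49$. Each bounded component of $\C\setminus S$ contains a component of the complement of $\Omega$, so there are fewer than $N$ of them.

We next bound the area of $\{z\in S:d(z,\partial S)<\rho\}$. The $\rho$-neighbourhood of a curve of length $l$ has area at most $4\pi(\rho l+\rho^2)$. Fewer than $N$ curves of $\partial S$ are outer boundaries of bounded components of $\C\setminus S$. Every other curve is the outer boundary of a component of $S$. If such a curve has length $l<\rho$, the points of $S$ nearest to it are enclosed by it, so they fill an area at most $l^2\le\rho l$. The total area is therefore at most
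\[
8\pi\rho\cdot14A+4\pi N\rho^2 .
\]
This is at most $A/2$ if $\rho=c_1/\sqrt N$ with a small numerical constant $c_1$.

Thus $S'=\{z\in S:d(z,\partial S)\ge\rho\}$ has area at least $A/2$. For $z\in S'$ and $\zeta\in\operatorname{supp}\nabla\eta$ we have $\rho\le|\zeta-z|\le6$. Integrating \eqref{eq:CP} over $S'$ gives
\[
\frac A2\,\kappa(\Omega)\le\frac1{4\pi^2}\cdot14A\cdot2\pi\log\frac6\rho ,
\]
and so $\kappa(\Omega)\le C\log(N+1)$.
\end{proof}

\subsection{Perforated squares}
The examples use holes of the critical size known from homogenization \cite{CM}. Divide $Q=(0,1)^2$ into $m^2$ equal squares, $m\ge2$, and let $\mathcal A$ be the set of their centres. For $M\ge1$ put
\[
b=\frac1{2m},\qquad\rho=be^{-Mm^2},\qquad X=X(m,M)=\bigcup_{a\in\mathcal A}\overline{\Delta(a,\rho)} .
\]
Let $\mathbb H$ be the upper half-plane.

\begin{lemma}\label{lm:perf}
With numerical constants $c,C>0$,
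\[
\lambda_1(Q\setminus X)\le C,\qquad\mathcal C_l(X)\le2e^{-M},\qquad K_{\mathbb H\setminus X}\ge\frac{c\log m}{M}\quad\text{on }Q\setminus X .
\]
\end{lemma}

\begin{proof}
Let $\chi=\log^+(|\zeta-a|/\rho)/(Mm^2)$ on each $\Delta(a,b)$, and $\chi=1$ elsewhere. Then $\|\nabla\chi\|^2=2\pi/M$, and $\chi=1$ on a subset of $Q$ of area $1-\pi/4$. The test function $\chi\sin\pi x\sin\pi y$ gives the first estimate.

The second follows from the subadditivity of $1/\log(2/\mathcal C_l)$ for subsets of a set of diameter at most $2$ \cite[Theorem 5.1.4]{Ransford}, since $\log(2/\rho)\ge Mm^2$.

For the third, fix $z\in Q\setminus X$ and put
\[
c_a=\frac1{\bar z-\bar a},\qquad f(\zeta)=\sum_{a}\frac{c_a}{\zeta-a},\qquad\Sigma=f(z)=\sum_a|c_a|^2 .
\]
For each $k\le m$, the point $z$ lies in a closed $k\times k$ block of small squares. So the $j$-th nearest centre is within $2\sqrt{2j}/m$ of $z$, and
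\[
\Sigma\ge\frac{m^2}8\sum_{j\le m^2}\frac1j\ge\frac{m^2}4\log m .
\]
Let $\sigma=\sum c_a\mathbf 1_{\Delta(a,b)}/(\pi b^2)$ and $f_1=\sigma*\zeta^{-1}$. Note that $\|\sigma\|^2=4m^2\Sigma/\pi$. The difference $f-f_1$ vanishes off the discs $\Delta(a,b)$, and on $\Delta(a,b)$ it equals $c_a(1-|\zeta-a|^2/b^2)/(\zeta-a)$. Hence
\[
\|f-f_1\|^2_{\C\setminus X}\le2\pi Mm^2\Sigma .
\]
Young's inequality gives $\|f_1\|_{\Delta(0,3)}\le C\|\sigma\|$, and $|f_1(\zeta)|\le2\|\sigma\|/|\zeta|$ for $|\zeta|\ge3$. Consequently $F=f/(\zeta+i)$ satisfies
\[
\|F\|^2_{\mathbb H\setminus X}\le CMm^2\Sigma,\qquad|F(z)|^2\ge\Sigma^2/5 .
\]
Thus $K_{\mathbb H\setminus X}(z)\ge c\,\Sigma/(Mm^2)$, which proves the third estimate.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:kappa}]
For $N\ge5$ take $\Omega=Q\setminus X(m,1)$ with $m=\lfloor\sqrt{N-1}\rfloor$. This domain is $N$-connected. Since $K_\Omega\ge K_{\mathbb H\setminus X}$, Lemma \ref{lm:perf} gives $\kappa(\Omega)\ge c\log(N+1)\lambda_1(\Omega)$. For $N\le4$ take a disc.
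\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:neg}]
(1) Choose real numbers $x_k$, $k\ge1$, so that the squares $Q_k=x_k+kQ$ are at mutual distance at least $1$. Put $Y_k=x_k+kX(m_k,1)$, where $\log m_k\ge k^2$, and
\[
\Omega=\Big(\{0<\operatorname{Im}\zeta<1\}\cup\bigcup_kQ_k\Big)\setminus\bigcup_kY_k .
\]
This is a domain, as we have removed a locally finite family of disjoint closed discs from a domain. By Lemma \ref{lm:perf} and scaling, $\lambda_1(\Omega)\le C/k^2$ for all $k$, so $\lambda_1(\Omega)=0$. On $Q_k\setminus Y_k$ we have $K_\Omega\ge K_{\mathbb H\setminus Y_k}\ge ck^{-2}\log m_k\ge c$. At all other points $\operatorname{Im}\zeta<1$, and so $K_\Omega\ge K_{\mathbb H}\ge1/(4\pi)$. Hence $\kappa(\Omega)>0$.

(2) Take $X_m=X(m,\sqrt{\log m})$ for $m\ge3$ and apply Lemma \ref{lm:perf}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} P. Auscher and T. Coulhon, Riesz transform on manifolds and Poincar\'e inequalities, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 4 (2005), 531--555.

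\bibitem{BF} C. Bandle and M. Flucher, Harmonic radius and concentration of energy; hyperbolic radius and Liouville's equations, SIAM Rev. 38 (1996), 191--238.

\bibitem{BIPS} I. Binder, O. Ivrii, I. Prause and S. Smirnov, Brennan's conjecture and the universal integral means spectrum, arXiv:2610.23853.

\bibitem{Blocki} Z. B{\l}ocki, Suita conjecture and the Ohsawa--Takegoshi extension theorem, Invent. Math. 193 (2013), 149--158.

\bibitem{BZ} Z. B{\l}ocki and W. Zwonek, One dimensional estimates for the Bergman kernel and logarithmic capacity, arXiv:1703.09297.

\bibitem{BLR} M. Blum, M. Luby and R. Rubinfeld, Self-testing/correcting with applications to numerical problems, J. Comput. System Sci. 47 (1993), 549--595.

\bibitem{BDP} A. Boggess, R. Dwilewicz and E. Porten, On the Hartogs extension theorem for unbounded domains in $\C^n$, arXiv:1709.03425.

\bibitem{Chen17a} B.-Y. Chen, Hardy--Sobolev type inequalities and their applications, arXiv:1712.02044.

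\bibitem{Chen22} B.-Y. Chen, An $L^2$ Hartogs-type extension theorem for unbounded domains, arXiv:2205.07458.

\bibitem{CX} B.-Y. Chen and Y. Xiong, Real variable things in Bergman theory, arXiv:2412.13854.

\bibitem{CM} D. Cioranescu and F. Murat, A strange term coming from nowhere, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, 45--93.

\bibitem{Croke} C. B. Croke, The first eigenvalue of the Laplacian for plane domains, Proc. Amer. Math. Soc. 81 (1981), 304--305.

\bibitem{Davies} E. B. Davies, Sharp boundary estimates for elliptic operators, Math. Proc. Cambridge Philos. Soc. 129 (2000), 165--178.

\bibitem{Ehr} L. Ehrenpreis, A new proof and an extension of Hartogs' theorem, Bull. Amer. Math. Soc. 67 (1961), 507--509.

\bibitem{Hed} H. Hedenmalm, The dual of a Bergman space on simply connected domains, J. Anal. Math. 88 (2002), 311--335.

\bibitem{Hersch} J. Hersch, Transplantation harmonique, transplantation par modules, et th\'eor\`emes isop\'erim\'etriques, Comment. Math. Helv. 44 (1969), 354--366.

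\bibitem{Lieb} E. H. Lieb, On the lowest eigenvalue of the Laplacian for the intersection of two domains, Invent. Math. 74 (1983), 441--448.

\bibitem{OpenAI} OpenAI, Brennan's conjecture and sharp inverse-square integral means, preprint, 2026, github.com/openai/math.

\bibitem{Ransford} T. Ransford, Potential Theory in the Complex Plane, Cambridge University Press, 1995.

\bibitem{Shen} Z. Shen, Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators, Ann. Inst. Fourier 55 (2005), 173--197.

\bibitem{Shiffman} B. Shiffman, On the removal of singularities of analytic sets, Michigan Math. J. 15 (1968), 111--120.

\bibitem{Stein} P. Steinhagen, \"Uber die gr\"o{\ss}te Kugel in einer konvexen Punktmenge, Abh. Math. Sem. Univ. Hamburg 1 (1922), 15--26.

\end{thebibliography}

\end{document}
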